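# Isospectral potentials for fractional Sturm–Liouville operators of every order between 1 and 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the operator $-D^\alpha+q$ on a finite interval, where $D^\alpha$ is the Caputo derivative of order $1<\alpha<2$. Jin and Rundell conjectured that its Dirichlet spectrum determines $q$. We prove that this fails for every such $\alpha$, already for real potentials. The isospectrality condition is rewritten as a functional equation with involution, which is reduced to a triangular matrix form. Isospectral pairs appear when an eigenvalue created by a potential well at one end of the interval meets an eigenvalue created at the other end. We also prove that two spectra determine every bounded potential if $1<\alpha\le 3/2$.

**Keywords:** inverse spectral problems; fractional Sturm–Liouville operator; Caputo derivative; isospectral potentials; involution; uniqueness theorem.

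**AMS Mathematics Subject Classification (2010):** 34A55 34A08 34K29 47B35

## 1. Introduction

This paper deals with the recovery of the potential $q$ in the boundary value problem
$$-D^\alpha u+q(x)u=\lambda u,\quad x\in(0,1),\qquad u(0)=u(1)=0. \tag{1.1}$$
Here $1<\alpha<2$ and $D^\alpha$ is the Caputo derivative. The equation is understood in the form $u=u(0)+u'(0)x+J^\alpha((q-\lambda)u)$, where $J^\alpha$ is the Riemann–Liouville integral. Such problems arise in models of anomalous diffusion (see [7]). Their direct spectral theory goes back to Djrbashian (see [4]).

For $\alpha=2$, the potentials $q(x)$ and $q(1-x)$ are isospectral, and two spectra are needed (Borg [3]). For $\alpha<2$, this symmetry is lost. Jin and Rundell [6] obtained accurate numerical reconstructions from the spectrum of (1.1) alone for $1<\alpha\le5/3$. They conjectured [6, Section 4, (c)] that one Dirichlet spectrum determines $q$ for every $\alpha\in(1,2)$; see also [7]. Rigorous results on inverse problems of fractional order are due to Malamud [10], under analyticity assumptions, and to Ignatiev [5], for an integro-differential operator. They do not cover (1.1) with a general potential, and we know of no published proof of the conjecture or counterexample to it.

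We show that the conjecture is false for **every** $\alpha\in(1,2)$ (Theorem 4.4). The isospectral potentials are real and square integrable. They are bounded in the whole range $1<\alpha\le5/3$ where the numerical evidence is strongest. We also prove a global Borg-type theorem for $1<\alpha\le3/2$ (Theorem 5.2). For these orders, therefore, two spectra suffice and the Dirichlet spectrum alone does not, as in the classical case.

The index computation in Lemma 2.4 uses a device from the approach of Bondarenko [2] to operators with involution. There, the values of the unknown function at two symmetric points are combined into a vector, which gives a matrix problem. Entire functions that can be estimated only on certain rays are then controlled by the Phragmén–Lindelöf theorem, which also appears in our Lemma 2.3. Equation (1.1) contains no involution, but the equation for its *potential* does. Estimates on two rays reduce isospectrality to an equation that couples $q(x)$ with $q(1-x)$, and the matrix form of its linearization is triangular. If a narrow well is placed at each end, the off-diagonal entry carries a Jost-type function of the left well. We make this function change sign at the eigenvalue of the right well, and this forces the spectral map to fold.

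Section 2 derives the equation with involution and its matrix form. Section 3 studies two half-line problems, one for each end. In Section 4, they are joined to construct isospectral pairs. Section 5 treats two spectra.

## 2. Preliminaries

### 2.1. Representation of solutions

We work on an interval $(0,\Lambda)$. The change $q(x)\mapsto\Lambda^\alpha q(\Lambda x)$ returns to $(0,1)$ and multiplies the eigenvalues by $\Lambda^\alpha$. Put $\mu=-\lambda$ and, in terms of Mittag-Leffler functions,
$$S_0(x,\mu)=xE_{\alpha,2}(\mu x^\alpha),\qquad G(x,\mu)=x^{\alpha-1}E_{\alpha,\alpha}(\mu x^\alpha).$$
The solution with $S(0)=0$, $S'(0)=1$ satisfies
$$S(x)=S_0(x)+\int_0^xG(x-x')q(x')S(x')\,dx'. \tag{2.1}$$
The characteristic function $\Delta_q(\mu)=S(\Lambda,\mu)$ is entire of order at most $1/\alpha<1$. Its zeros, with multiplicities, give the spectrum.

We use measures on $[0,\infty)$ in a variable $\tau$. **A product of measures always means convolution**, and $1=\delta_0$. We write $|h|$ for the variation of $h$, $\|h\|$ for the total variation, $h(\tau)$ for the density, and $\hat h(\rho)$ for the Laplace transform. For $\xi>0$, let
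$$W_1(\xi)=\frac{\alpha|\sin\pi\alpha|}{\pi}\,\frac{\xi^{\alpha-2}}{\xi^{2\alpha}-2\xi^\alpha\cos\pi\alpha+1},\qquad W_2(\xi)=\xi^2W_1(\xi),$$
and let $W_k(\xi)=0$ for $\xi\le0$. Define
$$a_x(\tau)=\frac1xW_1\Big(\frac\tau x-1\Big),\quad b_x(\tau)=\frac1xW_2\Big(\frac\tau x-1\Big),\quad j(\tau)=\frac{\tau^{\alpha-2}}{\alpha\Gamma(\alpha-1)},\quad \gamma_x=j(1-b_x).$$
Thus $\hat j=\rho^{1-\alpha}/\alpha$. The Laplace transforms of $S_0$ and $G$ in $x$ are $s^{\alpha-2}/(s^\alpha-\mu)$ and $1/(s^\alpha-\mu)$. For $\mu=\rho^\alpha$, $\rho>0$, they have the single pole $s=\rho$ in the plane cut along the negative axis. Moving the inversion contour to the cut gives
$$\alpha\rho e^{-\rho x}S_0(x,\rho^\alpha)=1-\hat a_x(\rho),\qquad e^{-\rho x}G(x,\rho^\alpha)=\hat\gamma_x(\rho). \tag{2.2}$$
Letting $x\to0$, we see that $a_x$ and $b_x$ are probability densities. They vanish for $\tau<x$, and
$$\begin{gathered}\int_0^\infty a_x(\tau)\,dx\le1,\qquad \int_0^\infty b_x(\tau)\,dx\le1,\qquad b_x(\tau)\le \frac C\tau,\\ \int_0^\infty b_x(x+s)\,dx\le C,\qquad b_x(x+s)\le Cs^\alpha x^{-1-\alpha}.\end{gathered} \tag{2.3}$$

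Division by $j$ is the operator $\alpha\frac d{d\tau}J^{2-\alpha}$. Expanding $W_k$ at zero, and splitting the integral $J^{2-\alpha}W_k(\xi)$ at $\xi/2$ for large $\xi$, we obtain
$$j^{-1}a_x=\kappa x^{1-\alpha}\delta_x+x^{-\alpha}V_1(\tau/x-1),\qquad j^{-1}b_x=x^{-\alpha}V_2(\tau/x-1). \tag{2.4}$$
Here $\kappa=\alpha^2/\Gamma(2-\alpha)$, the functions $V_k$ are continuous, $|V_k(\xi)|\le C(1+\xi)^{-\alpha}$, and $|V_2(\xi)|\le C\xi$.

The next lemma uses a device from the fluctuation theory of Lévy processes (see [1]).

**Lemma 2.1.** *(i) If $x\le y$, then $0\le\gamma_x\le\gamma_y$. Also, $\|\gamma_x\|=x^{\alpha-1}/\Gamma(\alpha)$.*

*(ii) The function $k=j(1-b_x)(1-b_y)$ is non-negative on $(0,x+y)$, and*
$$G(x,\mu)G(y,\mu)=\int_0^{x+y}k(\tau)G(x+y-\tau,\mu)\,d\tau .$$

*Proof.* The function
$$\frac{s^\alpha-t^\alpha}{s-t}=\alpha\int_0^1(zs+(1-z)t)^{\alpha-1}dz$$
is the Laplace exponent of a two-dimensional subordinator. Hence its reciprocal is the Laplace transform $\hat U(s,t)$ of a symmetric positive measure $U(d\xi,d\eta)$ on the quadrant.

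Consider images under the map $\tau=\xi+\eta$. The image of $U$ is $j$, since $\hat U(\rho,\rho)=\hat j(\rho)$. The image of $U|_{\xi<x}$ is $\gamma_x$, since both have the double transform $((s+\rho)^\alpha-\rho^\alpha)^{-1}$ in $(x,\tau)$. Together with (2.2) at $\rho=0$, this proves (i).

On $(0,x+y)$, we have $k=j-jb_x-jb_y$, which is the image of $U|_{\xi<x,\,\eta<y}$. Finally,
$$\frac1{(s^\alpha-\mu)(t^\alpha-\mu)}=\hat U(s,t)\cdot\frac1{s-t}\Big(\frac1{t^\alpha-\mu}-\frac1{s^\alpha-\mu}\Big).$$
The factor after $\hat U$ is the double transform of $G(x+y)$. This proves (ii). ∎

Let $\mathcal W$ be the Banach algebra of measures $c+h$ with $h\in L_1(0,\infty)$ and $\tau h\in L_\infty$. An element $h\in\mathcal W$ is invertible if $\hat h$ has no zeros in $\operatorname{Re}\rho\ge0$, including infinity. This follows from Wiener's lemma and the rule $\tau h^{-1}=-h^{-2}(\tau h)$.

For $T\le\infty$, let $Y(T)$ be the space with the norm $\operatorname{ess\,sup}_{\tau<T}\tau^{\alpha-1}|f(\tau)|$. The algebra $\mathcal W$ acts boundedly on $Y(T)$, uniformly in $T$, and
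$$\lim_{s_0\to\infty}\ \sup_{\tau>s_0}\ \tau^{\alpha-1}\int_{s_0}^\tau|h(s)|(\tau-s)^{1-\alpha}ds=0,\qquad h\in\mathcal W. \tag{2.5}$$
Both facts follow by splitting the integral at $s=(1-\varepsilon)\tau$.

Put $d_x=j(1-a_x)$. Splitting the convolutions at $\tau/2$ gives $\gamma_1(\tau)=O(\tau^{-1})$ and $d_1(\tau)=O(\tau^{\alpha-3})$ at infinity. Hence $d_x\in L_1$, and $\hat d_x(0)=0$. The functions
$$\gamma_1,\qquad a^*=\int_0^1a_x\,dx,\qquad b^*=\int_0^1b_x\,dx,\qquad d^*=\int_0^1|d_x|\,dx=\tau^{\alpha-1}\!\int_\tau^\infty s^{-\alpha}|d_1(s)|\,ds$$
all belong to $\mathcal W$.

### 2.2. Reduction to an equation with involution

Iterating (2.1) and using (2.2), we get $\alpha\rho e^{-\rho\Lambda}\Delta_q(\rho^\alpha)=\hat D_q(\rho)$, where
$$D_q=\sum_{n\ge0}j^n\!\!\int\limits_{0<x_1<\dots<x_n<\Lambda}\!\! q(x_1)\cdots q(x_n)\,(1-a_{x_1})(1-b_{x_2-x_1})\cdots(1-b_{\Lambda-x_n})\,dx. \tag{2.6}$$
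The term with $n=0$ is $1-a_\Lambda$. The series converges in total variation with the weight $e^{-\tau}$. We call the $n+1$ subintervals *links*. When the product is expanded, a link is *marked* if it contributes $a$ or $b$.

Put $v^\sharp(y)=v(\Lambda-y)$, and define
$$Mv=j^{-1}\int v(x)a_x\,dx,\qquad Nv=j^{-1}\int v(x)b_x\,dx.$$
By (2.4), there are bounded continuous functions $k_1,k_2$ on $(0,1)$ such that
$$\tau^{\alpha-1}Mv(\tau)=\kappa v(\tau)+\int_0^1k_1(z)v(\tau z)\,dz,\qquad \tau^{\alpha-1}Nv(\tau)=\int_0^1k_2(z)v(\tau z)\,dz. \tag{2.7}$$

For $0\le\sigma<\min\{1/2,\,2-\alpha\}$, let $X_\sigma$ and $Y_\sigma$ be the real Banach spaces defined by the conditions $x^\sigma q\in L_\infty(0,\Lambda)$ and $\tau^{\alpha-1+\sigma}f\in L_\infty(0,\Lambda)$. We omit the index if $\sigma=0$. The hyperplanes $\int q=0$ and $(J^\alpha f)(\Lambda)=0$ are denoted by $\dot X_\sigma$ and $\dot Y_\sigma$.

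**Lemma 2.2.** *On $[0,\Lambda)$,*
$$D_q=\exp\Big(j\int q\Big)+j^2\Phi(q),\qquad \Phi(q)=-Mq-Nq^\sharp+\Psi(q),$$
*where $\Psi:X_\sigma\to Y_\sigma$ is analytic and $\Psi'(0)=0$. If $\sigma=0$, then $\Psi'(q)$ is compact for every $q$.*

*Proof.* The terms of (2.6) without marked links sum to the exponential. The terms with all links marked vanish on $[0,\Lambda)$. The remaining terms with $n=1$ give $-j^2(Mq+Nq^\sharp)$.

Take a remaining term with $n\ge2$. Choose an unmarked link and drop the ordering constraint across it. Then integrate the points one at a time, moving outwards from this link. Each unmarked link contributes at most $\int|q|$. Each marked link contributes at most $C\|q\|_{X_\sigma}\tau^{-\sigma}$. For $a$, this follows by homogeneity. For $b$, it follows from $b_l(\tau)\le C/\tau$ and $l<\tau$.

So the $n$-th term of $\Psi$ is $j^{n-2}$ times an $n$-linear form bounded by $C^n\|q\|^n_{X_\sigma}\tau^{-\sigma}$. Convolution with $j^{n-2}$ supplies the factor $1/\Gamma((n-2)(\alpha-1)+1-\sigma)$. Hence the series converges on all of $X_\sigma$.

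Let $\sigma=0$. The integrals $\int|a_l(\tau+h)-a_l(\tau)|\,dl$ and $\int|b_l(\tau+h)-b_l(\tau)|\,dl$ are bounded and tend to zero with $h/\tau$. By the same estimate, each multilinear form maps bounded sets to bounded sets that are equicontinuous away from $\tau=0$. Such sets are precompact in $Y$. ∎

**Lemma 2.3.** *Let $q,\tilde q\in X_\sigma$, $\int q=\int\tilde q$, and $f=\Phi(q)-\Phi(\tilde q)$. Then $f\in\dot Y_\sigma$, and*
$$\Delta_q(\mu)-\Delta_{\tilde q}(\mu)=\alpha^{-2}\int_0^\Lambda(J^\alpha f)(\tau)\,G(\Lambda-\tau,\mu)\,d\tau. \tag{2.8}$$

*Proof.* Let $H(\mu)$ be the difference of the two sides. It is entire of order less than one. We estimate it on two rays.

Let $\mu=\rho^\alpha\ge1$, and extend $f$ by zero. The measure $D_q-D_{\tilde q}-j^2f$ vanishes on $[0,\Lambda)$, so its transform is $O(e^{-\rho\Lambda})$. By (2.2), both sides of (2.8) equal $e^{\rho\Lambda}\hat j^2\hat f/(\alpha\rho)+O(1)$. Thus $H$ is bounded on the positive ray.

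For $\mu<0$, the Mittag-Leffler asymptotics [4] give
$$|G|\le Cx^{\alpha-1}(1+|\mu|x^\alpha)^{-2},\qquad |S_0|\le C|\mu|^{-1/\alpha}.$$
By (2.1), $\Delta_q-\Delta_0=O(|\mu|^{-1-(1-\sigma)/\alpha})$. So the left side of (2.8) is $o(1/\mu)$ as $\mu\to-\infty$. Since $-\mu G(\cdot,\mu)$ is an approximate identity, the right side is
$$-\alpha^{-2}\mu^{-1}(J^\alpha f)(\Lambda)+o(1/\mu).$$
The Phragmén–Lindelöf and Liouville theorems now give $H\equiv0$. Comparing the two asymptotics, we get $(J^\alpha f)(\Lambda)=0$. ∎

Thus two potentials with equal integrals and equal values of $\Phi$ are isospectral. Note also that the right side of (2.8) vanishes identically only if $f=0$. To see this, expand in powers of $\mu$ and apply the Weierstrass theorem in the variable $(\Lambda-\tau)^\alpha$.

### 2.3. The matrix form

Introduce the function
$$m(s)=\int_0^\infty(1+\xi)^{-s}W_1(\xi)\,d\xi.$$
A direct computation gives
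$$M[x^{s-1}]=\frac{\alpha\,m(s)\Gamma(s)}{\Gamma(s+1-\alpha)}\,\tau^{s-\alpha}.$$
By (2.7), the coefficient tends to $\kappa$ as $|s|\to\infty$ in $\operatorname{Re}s\ge1-\sigma$. So $m$ has finitely many zeros in this half-plane. They are non-real and occur in conjugate pairs.

**Lemma 2.4.** *Suppose that $m$ has no zeros on the line $\operatorname{Re}s=1-\sigma$ and has $\nu$ zeros to the right of it. Then $\Phi'(0):X_\sigma\to Y_\sigma$ is Fredholm of index $\nu$. If $\nu=\sigma=0$, then $M:L_\infty(0,T)\to Y(T)$ is invertible, uniformly in $T\le\infty$.*

*Proof.* Following [2], replace $v$ and $f$ by the vectors $(v,v^\sharp)$ and $(f,f^\sharp)$ on $(0,\Lambda/2)$. For $\tau\ge\Lambda/2$, the integrals in (2.7) define compact operators. Hence, up to a compact operator, $-\Phi'(0)$ becomes
$$\begin{bmatrix}M&N\\0&\kappa(\Lambda-\tau)^{1-\alpha}\end{bmatrix}.$$

The substitution $x=e^{-t}$ turns $M$ into a non-zero multiple of the identity plus a Wiener–Hopf operator with a one-sided integrable kernel. By Krein's theorem [8], such an operator is Fredholm on $L_\infty$ if its symbol has no zeros on the boundary line. Its index is then the number of zeros of the symbol in the half-plane. If there are no zeros, Wiener's lemma gives an inverse of the same Volterra form. ∎

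**Lemma 2.5.** *If $\alpha\le5/3$, then $m(s)\ne0$ for $\operatorname{Re}s\ge1$. If $\alpha\le3/2$, then $m(s)\ne0$ for $\operatorname{Re}s\ge0$.*

*Proof.* Suppose that $F(\xi)=(1+\xi)^{1-s_0}W_1(\xi)$ is strictly decreasing. Then
$$(s-s_0)m(s)=\int_0^\infty\big(1-(1+\xi)^{s_0-s}\big)(-F'(\xi))\,d\xi$$
has positive real part for $\operatorname{Re}s\ge s_0$, $s\ne s_0$. Also, $m(s_0)>0$.

For $s_0=1$, monotonicity follows from the inequality $(2+\alpha)z^2-4z\cos\pi\alpha+2-\alpha>0$ for $z=\xi^\alpha>0$. This holds if $\cos\pi\alpha\le0$ or $\alpha<2|\sin\pi\alpha|$, and hence for $\alpha\le5/3$.

For $s_0=0$, we need $\xi/(1+\xi)<2-\alpha+\xi Q'/Q$, where $Q=\xi^{2\alpha}-2\xi^\alpha\cos\pi\alpha+1$. Let $\alpha\le3/2$. For $\xi\le1$, the inequality holds because $Q'>0$. For $\xi\ge1$, it holds because $\xi Q'/Q\ge\alpha$. ∎

## 3. Half-line problems

Let $p$ and $r$ be bounded functions on $[0,\infty)$, supported in $[0,1]$. They will be the wells at the left and right ends. Define the measures
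$$u_x=1-a_x+\int_0^x\gamma_{x-x'}p(x')u_{x'}dx',\qquad P_x=p(x)ju_x,\qquad A=1+\int P_x\,dx,$$
$$g_y=1-b_y+\int_0^y\gamma_{y-y'}r(y')g_{y'}dy',\qquad R_y=r(y)jg_y,\qquad B=1+\int R_y\,dy.$$
For $x,y\ge1$, we have $u_x=A-\mathbf a_x$ and $g_y=B-\mathbf b_y$, where
$$\mathbf a_x=a_x+\int P_{x'}b_{x-x'}dx',\qquad \mathbf b_y=b_y+\int R_{y'}b_{y-y'}dy'. \tag{3.1}$$

For $v,\phi\in L_\infty(0,\infty)$, the derivatives of $pu$ and $rg$ in the directions $v$ and $\phi$ solve
$$z_x=v(x)u_x+p(x)\int_0^x\gamma_{x-x'}z_{x'}dx',\qquad w_y=\phi(y)g_y+r(y)\int_0^y\gamma_{y-y'}w_{y'}dy'.$$
We need three linear operators:
$$\mathcal Av=j^{-1}\!\int_0^\infty\!(z_x-v(x)A)\,dx,\qquad \mathcal B\phi=j^{-1}\!\int_0^\infty\!(w_y-\phi(y)B)\,dy,\qquad \mathcal E\phi(t)=\int_0^\infty\! w_y(y-t)\,dy.$$
The last expression is the density, at $t>0$, of the integral of the reflected and shifted measures $w_y$.

Iterating the defining equations, with $\gamma_l\le\gamma_1$ for $l\le1$, gives
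$$\int_0^1|u_x|\,dx\le(1+a^*)e^{\|p\|_\infty\gamma_1},\qquad \int|P_x|\,dx\le\|p\|_\infty d^*e^{\|p\|_\infty\gamma_1},\qquad |jg_y|\le\gamma_1e^{\|r\|_1\gamma_1}\ \ (y\le1). \tag{3.2}$$
In the same way, the integrals over $[0,1]$ of $|g_y|$, $|z_x|/\|v\|_\infty$ and $|w_y|/\|\phi\|_\infty$ have majorants in $\mathcal W$. In particular, $A,B\in\mathcal W$. Every term of $P_x$ contains a factor $d_{x'}$, so $\hat P_x(0)=0$. By (2.3) and (3.2),
$$g_y=1-b_y+O(\tau^{\alpha-2}),\qquad y\le1,\ \tau\le1. \tag{3.3}$$

**Lemma 3.1.** *The operators $\mathcal A,\mathcal B:L_\infty(0,\infty)\to Y(\infty)$ are bounded, and $\mathcal A+M$ is compact. If $v_1,\phi_1$ are the restrictions of $v,\phi$ to $(1,\infty)$, extended by zero, then*
$$\begin{aligned}\mathcal Av&=-Mv-\int P_x\,N[v_1(x+\cdot)]\,dx+O(\tau^{-1})\|v\|_\infty,\\ \mathcal B\phi&=-N\phi-\int R_y\,N[\phi_1(y+\cdot)]\,dy+O(\tau^{-1})\|\phi\|_\infty.\end{aligned} \tag{3.4}$$

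*Proof.* On $(0,T)$, the function $\mathcal Av$ depends only on $v|_{(0,T+1)}$. For compactly supported $v$, the measure $j\int z_x\,dx$ is the derivative of $A$ in the direction $v$. The measure $A$ is given by the series (2.6) with the last link never marked, and the terms without marked links cancel in $\mathcal Av$. So the proof of Lemma 2.2 shows that $\mathcal A+M$ is compact into $Y(T)$ for each finite $T$.

For $v=v_1$, formula (3.4) holds without remainder, by (3.1). For $v$ supported in $[0,1]$,
$$(\mathcal A+M)v=\iint\limits_{x'<x<1}(1-b_{x-x'})\big(p(x)z_{x'}+v(x)p(x')u_{x'}\big)\,dx'dx-\int v\cdot\int p(x)u_x\,dx.$$
This has a majorant in $\mathcal W$, which proves (3.4). The same arguments apply to $\mathcal B$.

By (2.7), $N\phi(\tau-s)-N\phi(\tau)=o(\tau^{1-\alpha})$ as $\tau\to\infty$, uniformly for bounded $s$ and $\|\phi\|_\infty\le1$. Together with $\hat P_x(0)=0$ and (2.5), this gives $(\mathcal A+M)v=o(\tau^{1-\alpha})$, uniformly for $\|v\|_\infty\le1$. Hence $\mathcal A+M$ is compact. ∎

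**Lemma 3.2.** *Suppose that $m(s)\ne0$ for $\operatorname{Re}s\ge1$. Then there is a real continuous $p$ such that $\mathcal A$ is invertible and $\hat A$ takes both signs on $(0,\infty)$.*

*Proof.* Always $\hat A(+\infty)=1$. If $-p\ge0$ has integral $K$ and concentrates at $x=1$, then $\hat A(1)\to1-K\hat d_1(1)$. This is negative for large $K$. Fix $p$ with $\hat A(1)<0$, and replace it by $\zeta p$.

The operator $\mathcal A+M$ is compact, entire in $\zeta$, and zero at $\zeta=0$. The operator $M$ is invertible by Lemma 2.4. By the analytic Fredholm theorem, $\mathcal A$ is invertible outside a discrete set of $\zeta$. Choose such a real $\zeta$ close to $1$. ∎

**Lemma 3.3.** *There is a real continuous $r$ with the following properties.*

*(i) The function $\hat B$ has exactly one zero $\rho_0$ in $\operatorname{Re}\rho\ge0$. This zero is simple and positive.*

*(ii) $\|f\|_{Y(\infty)}\le C\|Bf\|_{Y(\infty)}$ for all $f\in Y(\infty)$.*

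*(iii) With $\ell(\phi):=\widehat{\mathcal B\phi}(\rho_0)$, we have $\|\phi\|_\infty\le C(\|\mathcal E\phi\|_\infty+|\ell(\phi)|)$ for all $\phi\in L_\infty(0,\infty)$.*

*Proof.* Take $r=-\chi$, where $\chi\ge0$ is continuous, supported in $[1-\eta,1]$, and $\int\chi=K$. We first choose $K>\Gamma(\alpha)$ close to $\Gamma(\alpha)$, and then choose $\eta$ small. In this proof, $C$ and $c_0>0$ are independent of $K$ and $\eta$, while $C'$ may depend on them.

*Step 1.* By Lemma 2.1(i), $B\to1-K\gamma_1$ in total variation as $\eta\to0$. Since $\gamma_1\ge0$, we have $|\hat\gamma_1(\rho)|<\hat\gamma_1(0)=1/\Gamma(\alpha)$ for $\rho\ne0$ in the closed right half-plane. So, for $K$ close to $\Gamma(\alpha)$, all zeros of $1-K\hat\gamma_1$ lie in a small half-disc around $0$.

By (2.2), $\hat\gamma_1$ is $C^1$ in this half-disc and $\hat\gamma_1'(0)=-1/\Gamma(\alpha)$. Hence $\hat\gamma_1$ is injective there. So there is exactly one zero, which is simple and positive and tends to $0$ as $K\to\Gamma(\alpha)$. Hurwitz's theorem gives (i), with $\rho_0$ as small as we wish.

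Write $B=B_1\Theta$, where $\hat\Theta=(\rho-\rho_0)/(\rho+\rho_0)$. The element
$$B_1=B-2\rho_0\int_\tau^\infty e^{\rho_0(\tau-s)}B(s)\,ds$$
belongs to $\mathcal W$ and is invertible there. If $\Theta f=f_1$, then $f=f_1-2\rho_0\int_\tau^\infty e^{\rho_0(\tau-s)}f_1(s)\,ds$. This proves (ii).

*Step 2.* For $t>1$,
$$\mathcal E\phi(t)=\check B\phi(t):=\int\phi(t+s)\,dB(s).$$
By the factorization above, $\check B$ maps $L_\infty(1,\infty)$ onto itself, with kernel spanned by $e^{-\rho_0t}$. Hence there is a number $c$ such that
$$|\phi(y)-ce^{-\rho_0y}|\le C'\|\mathcal E\phi\|_\infty,\qquad y>1. \tag{3.5}$$
By (2.3) and (3.1), we also have $\|\mathcal E\phi_1\|_\infty\le C\|\phi_1\|_\infty$.

On functions supported in $(0,1)$, we have $\mathcal E=I+\mathcal T$. The kernel $\mathcal T(y,t)$ is a sum over $n\ge1$ of integrals over points $y_1<\dots<y_n$ of
$$r(y_1)\cdots r(y_n)\,\Big[j^n\prod_l(1-b_l)\Big](y^*-t).$$
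Here $y^*=\max\{y,y_n\}$, and $l$ runs over the lengths of the $n+1$ links into which $y,y_1,\dots,y_n$ cut $[0,y^*]$.

Fix a small $\mu_1<0$ such that $\varpi=G(\cdot,\mu_1)$ is increasing on $[0,1]$, comparable to $t^{\alpha-1}$, and $\varpi(1)<1/\Gamma(\alpha)$. We estimate $\int|\mathcal T(y,t)|\varpi(t)\,dt$.

If $n=1$ and $y<1-\eta$, Lemma 2.1(ii) gives the contribution
$$\varpi(y)\int\chi(y_1)\varpi(y_1-y)\,dy_1\le K\varpi(1)\varpi(y).$$
In all other terms, attach one factor $j$ to each link inside $[1-\eta,1]$. If $y<1-\eta$, attach the remaining factor $j$ to the link $[0,y]$. By Lemma 2.1(i), these terms contribute at most $C\eta^{\alpha-1}\varpi(y)$ in total.

Thus the norm of $\mathcal T$ in $L_1(\varpi\,dt)$ is at most a fixed number less than $1$. Therefore,
$$\int_0^1|\phi(y)|y^{\alpha-1}dy\le C|c|+C'\|\mathcal E\phi\|_\infty. \tag{3.6}$$

Next, $|\mathcal T(y,t)|\le C'(1+(y-t)_+^{\alpha-2})$. For the terms with $y^*=y$, this is (3.3). For the others, majorize the last link, together with one factor $j$, by $\gamma_1$, and integrate in $y_n$. Gronwall's inequality now bounds $\sup_{(0,1)}|\phi|$ by $C'(|c|+\|\mathcal E\phi\|_\infty+\int_0^1|\phi|)$. Splitting the last integral near zero and using (3.6), we obtain
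$$\|\phi\|_\infty\le C'(|c|+\|\mathcal E\phi\|_\infty). \tag{3.7}$$

*Step 3.* Evaluate all transforms at $\rho_0$. Since $\hat B=0$ there, we have $\hat j^2\ell(\phi)=\int_0^\infty\hat j\hat w_y\,dy$. The part of this integral over $(0,1)$ is at most $C\int_0^1|\phi|y^{\alpha-1}dy$ in absolute value, because $\|jg_y\|\le Cy^{\alpha-1}$.

For $y>1$, we have $\hat w_y=\phi(y)\hat g_y$. Since $\int\hat R_{y'}dy'=-1$,
$$\hat g_y=\int(-\hat R_{y'})(\hat b_{y-y'}-\hat b_y)\,dy'.$$
For small $\eta$, we have $-\hat R_{y'}\ge0$. The function $\hat b_y=\hat b_1(\rho_0y)$ is convex and strictly decreasing in $y$. So $\hat g_y\ge0$ for $y>1$, and $\hat g_y\ge c_0\rho_0$ for $1/\rho_0\le y\le2/\rho_0$. Hence $\int_1^\infty e^{-\rho_0y}\hat j\hat g_y\,dy\ge c_0\rho_0^{1-\alpha}$, after decreasing $c_0$. By (3.5) and (3.6),
$$\hat j^2|\ell(\phi)|\ge(c_0\rho_0^{1-\alpha}-C)|c|-C'\|\mathcal E\phi\|_\infty.$$
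The coefficient of $|c|$ is positive for small $\rho_0$. Together with (3.7), this proves (iii). ∎

## 4. Isospectral potentials

**Inverse Problem 4.1.** Given the spectrum of (1.1), find $q$.

In Lemmas 4.2 and 4.3, we assume that
$$m(s)\ne0\quad\text{for }\operatorname{Re}s\ge1. \tag{4.1}$$

The scaling $p_\theta(x)=\theta^\alpha p(\theta x)$ replaces $\hat A(\rho)$ by $\hat A(\rho/\theta)$ and preserves $\|\mathcal A^{-1}\|$. The properties in Lemma 3.3 also survive scaling. We can therefore fix $r$ as in Lemma 3.3 and a path $p_\theta$, $\theta\in[\theta_1,\theta_2]$, continuous in the uniform norm, such that:

- $r$ and all $p_\theta$ are supported in $[0,1/2]$;
- the operators $\mathcal A_\theta^{-1}$ are uniformly bounded;
- $\hat A_{\theta_1}(\rho_0)\hat A_{\theta_2}(\rho_0)<0$.

All estimates below are uniform in $\theta$, and we usually omit this index. By (2.3), (2.4) and (3.1), for $x,y\ge1$,
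$$|j^{-1}\mathbf a_x-\kappa x^{1-\alpha}\delta_x|\le Cx^{-\alpha},\qquad |\mathbf b_y(\tau)|+|j^{-1}\mathbf b_y(\tau)|\le Cy^{-1-\alpha}\quad(\tau\le y+1). \tag{4.2}$$
Both $\mathbf a_x$ and $\mathbf b_x$ vanish on $[0,x-1/2)$.

For large $\Lambda$, put $q_\theta=p_\theta+r^\sharp$ and $L=\Phi'(q_\theta)|_{\dot X}$. Let $v\in\dot X$ and $\phi=v^\sharp$, both extended by zero. Differentiating (2.6) gives
$$jLv=\int_0^1z_xg_{\Lambda-x}\,dx+\int_1^{\Lambda-1}v(x)u_xg_{\Lambda-x}\,dx+\int_0^1w_yu_{\Lambda-y}\,dy .$$
Substitute $u=A-\mathbf a$ and $g=B-\mathbf b$, and use $\int v=0$. We obtain
$$Lv=B\,\mathcal Av'+A\,\mathcal B\phi'+Z, \tag{4.3}$$
where $v',\phi'$ are the restrictions of $v,\phi$ to $(0,\Lambda-1)$, and
$$jZ=\int_1^{\Lambda-1}\phi(y)\mathbf a_{\Lambda-y}\mathbf b_y\,dy-\int_0^1w_y\mathbf a_{\Lambda-y}\,dy-\int_0^1z_x\mathbf b_{\Lambda-x}\,dx.$$
The function $Z$ vanishes for $\tau<\Lambda-2$.

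Fix a real bounded compactly supported function $e$ with $\hat e(\rho_0)=1$. Choose $c_\Lambda=O(\Lambda^{\alpha-2})$ so that $e_\Lambda=e-c_\Lambda\tau^{1-\alpha}$ belongs to $\dot Y$.

The next proof shows that the matrix form of $L$, acting on $(v,\phi)$, is asymptotically
$$\begin{bmatrix}B\mathcal A&A\mathcal B\\0&-\kappa\Lambda^{1-\alpha}\mathcal E\end{bmatrix}$$
near the two ends.

**Lemma 4.2.** *There is $C_0$ such that, for all large $\Lambda$, all $v\in\dot X$ and all $\beta\in\mathbb R$,*
$$\|v\|_\infty+|\beta|\le C_0\Big(\|Lv-\beta e_\Lambda\|_Y+|\ell(v^\sharp)|+\Lambda^{-1}\sup_x\Big|\int_0^xv\Big|\Big). \tag{4.4}$$

*Proof.* Otherwise, there is a sequence $\Lambda\to\infty$ along which the left side equals $1$ and the bracket tends to zero. Call a bounded sequence $f$ in $Y(\infty)$ *negligible* if
$$\sup_{\tau\ge\varepsilon\Lambda}\tau^{\alpha-1}|f(\tau)|\to0\quad\text{for every }\varepsilon>0.$$
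By (2.5), convolution with a fixed element of $\mathcal W$ preserves this property.

*Step 1.* The primitives of $v$, of $\phi$, and of their truncations and shifts are $o(\Lambda)$. Approximating $k_1,k_2$ in $L_1$ by step functions, we see that the integral terms in (2.7) give negligible sequences. By (3.4),
$$\mathcal Av'+\kappa\tau^{1-\alpha}v'\quad\text{and}\quad\mathcal B\phi'\quad\text{are negligible.} \tag{4.5}$$

Now consider $Z$. In the third integral, and in the part $y>\Lambda/2$ of the first, apply $j^{-1}$ to $\mathbf b$. By (4.2), these terms are $O(\Lambda^{-\alpha})$. In the remaining terms, apply $j^{-1}$ to $\mathbf a$. By (4.2), we may replace $j^{-1}\mathbf a_{\Lambda-y}$ by $\kappa\Lambda^{1-\alpha}\delta_{\Lambda-y}$, with total error $O(\Lambda^{-\alpha})$. Thus, for $t>0$,
$$Z(\Lambda-t)=\kappa\Lambda^{1-\alpha}\Big(\int_1^\infty\phi(y)\mathbf b_y(y-t)\,dy-\int_0^1w_y(y-t)\,dy+o(1)\Big). \tag{4.6}$$
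Combining (4.3), (4.5), (4.6) and (2.5), we obtain
$$\tau^{\alpha-1}Lv(\tau)=-\kappa\,\mathcal E\phi(\Lambda-\tau)+o(1)$$
uniformly on $\varepsilon\Lambda\le\tau<\Lambda$. Hence $\mathcal E\phi\to0$ uniformly on $(0,(1-\varepsilon)\Lambda)$.

*Step 2.* Let $\zeta$ equal $1$ on $[0,(1-2\varepsilon)\Lambda]$, vanish beyond $(1-\varepsilon)\Lambda$, and be linear in between. Since $B$ is a finite measure and (4.2) holds, we have $\|\mathcal E(\zeta\phi)-\zeta\mathcal E\phi\|_\infty\to0$. The functional $\ell$ has an exponentially decaying density on $(1,\infty)$, so $\ell(\zeta\phi)\to0$.

Lemma 3.3(iii) gives $\|\zeta\phi\|_\infty\to0$. So $v\to0$ uniformly on $(\varepsilon\Lambda,\Lambda)$ for every $\varepsilon>0$.

*Step 3.* By (4.5) and Step 2, $f=\mathcal Av'$ is negligible, and so is $Bf$. On $(0,\Lambda/4)$, the function $\mathcal B\phi'$ depends only on $\phi|_{(0,\Lambda/2)}$. It therefore tends to zero in $Y(\Lambda/4)$. By (4.3),
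$$\|Bf-\beta e\|_{Y(\infty)}\to0.$$
Taking the Laplace transform at $\rho_0$ gives $\beta\to0$. Lemma 3.3(ii) then gives $f\to0$, and the bound on $\mathcal A^{-1}$ gives $\|v'\|_\infty\to0$. Thus $\|v\|_\infty+|\beta|\to0$, a contradiction. ∎

To remove the last term in (4.4), we shall add a weak background potential.

**Lemma 4.3.** *Let $\omega$ be supported in $[2,\Lambda-2]$, with $|\omega|\le\varepsilon\Lambda^{-\alpha}$ and $\varepsilon\le1$. Put $L_\omega=\Phi'(q_\theta+\omega)|_{\dot X}$. Then, on $(0,\Lambda)$,*
$$|L_\omega v-Lv|\le C_1\varepsilon\Lambda^{1-\alpha}\|v\|_\infty,$$
*with $C_1$ independent of $\Lambda$ and $\omega$.*

*Proof.* Differentiate (2.6), and sum over the points lying in $[0,1]$ and $[\Lambda-1,\Lambda]$. Then $L_\omega v-Lv$ is a sum over $n\ge1$ of $j^{n-1}$ times integrals over chains containing $n$ points with the factor $\omega$. There are three kinds of chains.

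- The point carrying $v$ lies in $[1,\Lambda-1]$. There are $n+1$ points. The first link is $A-\mathbf a_x$, the last is $B-\mathbf b_y$, and the others are $1-b_l$.
- It lies in $[0,1]$. There are $n$ points, and the first link becomes $\int_0^1z_{x'}dx'-\int_0^1z_{x'}b_{x-x'}dx'$.
- It lies in $[\Lambda-1,\Lambda]$. The last link changes in the same way, with $w$ in place of $z$.

Call a link marked if its second summand is taken. Since $\int v=0$, the terms without marked links add up to
$$\frac{j^n}{n!}\Big(\int\omega\Big)^n\big(B\,\mathcal A[v|_{(0,1)}]+A\,\mathcal B[\phi|_{(0,1)}]\big).$$
This is bounded by $(C\varepsilon)^n\Lambda^{1-\alpha}\|v\|_\infty/n!$.

Every link has bounded total variation. By (2.3), a marked link integrated over its length has a bounded density. Suppose that a chain has both marked and unmarked links. Omit one unmarked link and use the lengths of the other links as independent variables. The integral over the chain is then bounded pointwise by
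$$C^n\Lambda^n(\varepsilon\Lambda^{-\alpha})^n\|v\|_\infty .$$

Suppose that all links are marked. For $\tau<\Lambda$, the last link, of length $y$, then enters only through its values on $[0,y+1]$. These are $O(y^{-1-\alpha})$ by (4.2) and (2.3). Integrating in $y$, we get the same bound.

Finally, the total variation of $j^{n-1}$ on $[0,\Lambda)$ is at most $\Lambda^{(n-1)(\alpha-1)}/\Gamma((n-1)(\alpha-1)+1)$. Multiplying and summing over $n$ proves the lemma. ∎

**Theorem 4.4.** *For every $\alpha\in(1,2)$, there are distinct real potentials $q,\tilde q\in L_2(0,1)$ with $\Delta_q\equiv\Delta_{\tilde q}$. In particular, their Dirichlet spectra coincide, counting multiplicities. The potentials can be chosen bounded whenever $m$ has no zeros on the line $\operatorname{Re}s=1$, and hence for all $\alpha\le5/3$.*

*Proof.* *Step 1: degenerate cases.* A $C^1$ Fredholm map whose derivative has a non-trivial kernel at every point of a ball is not injective. Indeed, choose a point where the dimension of the kernel is minimal. This dimension is constant nearby, so the constant rank theorem gives a non-constant curve on which the map is constant.

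Suppose that (4.1) fails, and take $\Lambda=1$. Choose $\sigma=0$ if $m$ has no zeros on $\operatorname{Re}s=1$. Otherwise, choose a small $\sigma>0$ such that $m$ has no zeros on $\operatorname{Re}s=1-\sigma$. By Lemma 2.4, $\Phi'(0)$ has index at least $2$. So $\Phi|_{\dot X_\sigma}$ has positive index near zero and is not injective. Since $X_\sigma\subset L_2$, Lemma 2.3 finishes the proof in this case.

From now on, assume (4.1). Fix $\varepsilon\in(0,1]$ with $C_0C_1\varepsilon\le1/2$. By the same observation, either the theorem holds, or there is $q_0\in L_\infty(0,1)$ with $\|q_0\|_\infty\le\varepsilon$ such that $\Phi'(q_0)$ is injective on $\dot X$ for $\Lambda=1$. In the latter case, put $\omega(x)=\Lambda^{-\alpha}q_0(x/\Lambda)$ on $[2,\Lambda-2]$ and $\omega=0$ elsewhere. By Lemma 4.3, estimate (4.4) holds for $L_\omega$ with the constant $2C_0$.

*Step 2: a uniform estimate.* We claim that, for all large $\Lambda$,
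$$\|v\|_\infty+|\beta|\le C\big(\|L_\omega v-\beta e_\Lambda\|_Y+|\ell(v^\sharp)|\big). \tag{4.7}$$
Otherwise, take a sequence $\Lambda\to\infty$ along which the left side is $1$ and the bracket tends to zero. We may assume that $v(\Lambda\,\cdot)\to v^0$ weakly-$*$ in $L_\infty(0,1)$. Then $\int v^0=0$.

Let $q=q_\theta+\omega$. Denote by $\mathcal G$ the solution of (2.1) with $G$ in place of $S_0$ and $q^\sharp$ in place of $q$. Differentiating (2.8), we get
$$\int_0^\Lambda v(x)S(x)\mathcal G(\Lambda-x)\,dx=\alpha^{-2}\int_0^\Lambda(J^\alpha L_\omega v)(\tau)G(\Lambda-\tau)\,d\tau. \tag{4.8}$$
Put $\mu=\Lambda^{-\alpha}\mu'$ with $\mu'$ fixed. Since $L_\omega v=\beta e+o(1)$ in $Y$, we have $J^\alpha L_\omega v=o(\Lambda)$ uniformly. So the right side of (4.8) is $o(\Lambda^{1+\alpha})$.

For the left side, rescale the Volterra equations. The left well adds $O(\Lambda^{\alpha-1})=o(\Lambda)$ to $S$. The right well multiplies the leading source term for $\mathcal G$ by $1+\int_0^1r\mathcal G$, which tends to $\hat B(0)$. Consequently,
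$$\Lambda^{-1}S(\Lambda x)\to S_{q_0}(x,\mu'),\qquad \Lambda^{1-\alpha}\mathcal G(\Lambda y)\to\hat B(0)\,\mathcal G_{q_0}(y,\mu'),$$
boundedly on $(0,1)$. Since $\hat B(0)\ne0$, it follows that
$$\int_0^1v^0(x)S_{q_0}(x,\mu')\mathcal G_{q_0}(1-x,\mu')\,dx=0\quad\text{for all }\mu'.$$
By (4.8) for $q_0$ and the observation after Lemma 2.3, $\Phi'(q_0)v^0=0$. Hence $v^0=0$. Then $\Lambda^{-1}\sup_x|\int_0^xv|\to0$, which contradicts (4.4) for $L_\omega$. This proves (4.7).

*Step 3: the change of sign.* By Lemmas 2.2–2.4, $L_\omega:\dot X\to\dot Y$ is Fredholm of index zero. By (4.7), the operator
$$(v,\beta)\mapsto\big(L_\omega v-\beta e_\Lambda,\ \ell(v^\sharp)\big),\qquad \dot X\times\mathbb R\to\dot Y\times\mathbb R,$$
is invertible, uniformly in $\theta$ and $\Lambda$. Let $(v,\beta(\theta))$ be the preimage of $(0,1)$.

Multiply the equation $L_\omega v=\beta e_\Lambda$ by $e^{-\rho_0\tau}$ and integrate over $(0,\Lambda)$. Use (4.3), Lemma 4.3 and $\hat B(\rho_0)=0$. The function $Z$ is bounded by (4.6) and vanishes for $\tau<\Lambda-2$. We obtain
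$$\beta(\theta)=\hat A_\theta(\rho_0)+o(1),\qquad\Lambda\to\infty.$$
Fix $\Lambda$ so large that $\beta(\theta_1)\beta(\theta_2)<0$.

*Step 4: the isospectral pair.* Consider the system
$$\Phi(q_\theta+\omega+v)-\Phi(q_\theta+\omega)=b\,e_\Lambda,\qquad\ell(v^\sharp)=s,\qquad (v,b)\in\dot X\times\mathbb R.$$
By Lemma 2.3, the first equation takes place in $\dot Y$. The implicit function theorem gives a continuous solution $(v,b)(\theta,s)$ for all $\theta\in[\theta_1,\theta_2]$ and small $|s|$, with
$$b(\theta,s)=s\beta(\theta)+o(s).$$
For small $s\ne0$, the numbers $b(\theta_1,s)$ and $b(\theta_2,s)$ have opposite signs. So $b(\theta,s)=0$ for some $\theta$. For this $\theta$, we have $v\ne0$ because $\ell(v^\sharp)=s$.

By Lemma 2.3, the bounded real potentials $q_\theta+\omega$ and $q_\theta+\omega+v$ have the same characteristic function. It remains to rescale to $(0,1)$. The statement for $\alpha\le5/3$ follows from Lemma 2.5. ∎

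**Remark 4.5.** After rescaling, the wells in Step 4 have width of order $\Lambda^{-1}$ and depth of order $\Lambda^\alpha$. These pairs therefore do not conflict with the reconstructions of moderate potentials in [6]. We do not claim that the isospectral potentials are smooth. Uniqueness within $C^\infty[0,1]$ is not decided here.

## 5. Two spectra

In this section, $\Lambda=1$ and potentials may be complex. Along with (1.1), consider the same equation with the conditions $u'(0)=u(1)=0$.

**Inverse Problem 5.1.** Given the spectra of these two problems, find $q$.

The proof below is a Volterra argument for a Weyl-type solution, in the spirit of Leibenson [9] and Simon [11].

**Theorem 5.2.** *Let $1<\alpha\le3/2$ and $q,\tilde q\in L_\infty(0,1)$. If both spectra of $q$ coincide with those of $\tilde q$, counting multiplicities, then $q=\tilde q$ a.e.*

*Proof.* Define $u_x$ as in Section 3 with $p=q$, and $g_y$ with $r=\tilde q^\sharp$. Put $a_x^\circ(\tau)=(\tau/x-1)a_x(\tau)$. Define $u_x^\circ$ in the same way as $u_x$, with $1+a_x^\circ$ in place of $1-a_x$. Differentiating the first formula in (2.2) shows that $\alpha^{-1}e^{\rho x}\hat u_x^\circ$ is the solution with the initial values $u(0)=1$, $u'(0)=0$.

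Both characteristic functions have order less than one, and $\hat u_1,\hat u_1^\circ\to1$ as $\rho\to+\infty$. By Hadamard's theorem, they are determined by their zeros. Put $v=q-\tilde q$. Subtracting the series (2.6) for $q$ and $\tilde q$, and doing the same for the second problem, we get
$$\int_0^1v(x)g_{1-x}u_x\,dx=\int_0^1v(x)g_{1-x}u_x^\circ\,dx=0.$$
Hence
$$\int_0^1v(x)g_{1-x}\varphi_x\,dx=0,\qquad\varphi_x:=u_1u_x^\circ-u_1^\circ u_x. \tag{5.1}$$

From now on, restrict all measures to $[0,1)$. By (3.2) and its analogue for $u^\circ$, both $u_1$ and $u_1^\circ$ have the form $1+O(\tau^{\alpha-2})$. Subtracting the equation $\varphi_1=0$ from the integral equation for $\varphi_x$ gives
$$\varphi_x=u_1a_x^\circ+u_1^\circ a_x-j\int_0^xb_{x-y}q(y)\varphi_y\,dy-j\int_x^1q(y)\varphi_y\,dy+j\int_0^1b_{1-y}q(y)\varphi_y\,dy.$$
The Neumann series of this equation converges because of the powers of $j$. Each iteration preserves the property that $\varphi_x$ vanishes on $[0,x)$. So $\varphi_x$ has this property, and the last integral is zero on $[0,1)$. Thus
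$$\varphi_x=u_1a_x^\circ+u_1^\circ a_x-j\psi_x,\qquad\psi_x=\int_0^xb_{x-y}q(y)\varphi_y\,dy+\int_x^1q(y)\varphi_y\,dy.$$

We claim that $|\psi_x(\tau)|\le C$. By iteration, it suffices to check that $\int(a_y+a_y^\circ)\,dy$ and $\int_0^xb_{x-y}(a_y+a_y^\circ)\,dy$ are uniformly bounded functions. The first equals $1$. In the second, use $b_{x-y}\le C/x$ for $y\le x/2$. For $y\ge x/2$, the functions $s\mapsto(a_y+a_y^\circ)(y+s)$ have a common majorant whose $L_1$ norm is bounded independently of $x$. The fourth estimate in (2.3) then applies. This proves the claim.

Put $M^\circ v=j^{-1}\int v(x)(a_x+a_x^\circ)\,dx$. This operator has the form (2.7), and its symbol is that of $M$ with $m(s-1)$ in place of $m(s)$. By Lemma 2.5 and the proof of Lemma 2.4, $M^\circ:L_\infty(0,T)\to Y(T)$ is invertible, uniformly in $T$.

Let $n(\tau)=\operatorname{ess\,sup}_{(0,\tau)}|v|$. Divide (5.1) by $j$ and use (3.3). Since $b_{1-x}\varphi_x=0$ on $[0,1)$, we obtain
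$$|M^\circ v(\tau)|\le C\int_0^\tau(\tau-s)^{\alpha-2}s^{1-\alpha}n(s)\,ds.$$
Suppose that $v=0$ on $(0,x_0)$, where $0\le x_0<1$. Use the inequality $s/\tau\ge(s-x_0)/(\tau-x_0)$ for $x_0<s<\tau$, together with the bound on $(M^\circ)^{-1}$. This gives
$$n(x_0+\varepsilon)\le C\varepsilon^{\alpha-1}n(x_0+\varepsilon),$$
with $C$ independent of $x_0$. So $v=0$ on $(0,x_0+\varepsilon)$ for a fixed small $\varepsilon$. After finitely many steps, $v=0$ on $(0,1)$. ∎

**Remark 5.3.** The proof works for every $\alpha$ such that $m$ has no zeros in $\operatorname{Re}s\ge0$. We do not know whether two spectra suffice for all $\alpha\in(3/2,2)$.
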